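\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb,theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Global Phase Space of Scalar Assisted $f(R)-\phi$ Gravity and a Sharp Criterion for the Exit from Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the possible final states of all expanding flat cosmologies of $f(R)$ gravity with a canonical scalar field and potential $V=V_0e^{-\lambda\phi}$. The analysis covers a broad class of convex functions $f$ and every $\lambda>0$, and it makes no assumption on the Hubble rate. We prove that all solutions exit from inflation, in the sense that the comoving Hubble radius diverges, if and only if the theory has no de Sitter fixed point and $\lambda^2>2$. The forever accelerating solutions have measure zero if and only if there is no de Sitter fixed point and $\lambda^2>3/2$. We also decide the nonlinear stability of every de Sitter fixed point. The lowest one is always unstable, and for $\lambda^2>2$ an open set of solutions exits after staying near it for any prescribed number of $e$-foldings.
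\end{abstract}

\maketitle

\section{Introduction}

Whether an inflationary era comes to an end is a question about the whole phase space of a cosmological model. The instability of a de Sitter fixed point shows that some trajectories leave it, but it does not show where they go. Dynamical systems methods have been applied to $f(R)$ gravity in many forms \cite{OO,ACU,ALM,CS,Chakraborty}. In this paper we use them to settle the exit problem for $f(R)-\phi$ gravity, that is, $f(R)$ gravity with a canonical scalar field, in the case of an exponential potential.

This model was studied by Kleidis and Oikonomou \cite{KO}. Following Ref.~\cite{OO}, they closed the dynamical system by setting $m=-\ddot H/H^3$ to zero. From numerical solutions with $\lambda=100$ they concluded that a de Sitter state is reached and becomes unstable after about sixty $e$-foldings, and they interpreted this as a graceful exit. However, the condition $m=0$ prescribes the form of the Hubble rate, so it does not describe the general solution of a given theory.

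Several results are available for fixed $f$. The existence and linear stability conditions for vacuum de Sitter solutions are classical \cite{BO,Faraoni}. Late-time and stability results, in vacuum or with perfect fluids, have been obtained in the Einstein frame \cite{Macnay,MG,CS}. Global descriptions exist for vacuum $R+\alpha R^2$ gravity \cite{ACU} and for pure $R^2$ gravity with a fluid \cite{ALM}. Oscillating scalar fields have been treated by averaging in Refs.~\cite{Rendall,AHU,LM}, and the exponential potential is well understood in Einstein gravity \cite{Halliwell,CLW,ALU}. We borrow the Einstein frame energy, the averaging method and a planar monotone function from this literature. These results do not cover the present model, in which the scalar field has no equilibrium value and acts as a permanent source for the curvature.

Our main result, Theorem \ref{main}, gives necessary and sufficient conditions on $f$ and $\lambda$ for the exit from inflation. To our knowledge no such criterion has been given before. The theorem contains a rigorous version of the mechanism proposed in Ref.~\cite{KO}, and it also shows the limits of that mechanism: whenever a de Sitter point exists, stable or not, an open set of solutions inflates forever. Moreover, the threshold for uninterrupted late-time acceleration is $\lambda^2=3/2$, whereas in Einstein gravity it is $\lambda^2=2$.

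The plan of the paper is the following. In section II we construct the dynamical system. In section III we find its final states, analyze the de Sitter points and the low curvature attractor, and derive the exit criterion. Section IV contains the conclusions.

We use units with $8\pi G_N=1$ and work with the flat Friedmann-Robertson-Walker (FRW) metric, for which
\begin{equation}
ds^2=-dt^2+a(t)^2d\mathbf{x}^2,\qquad H=\frac{\dot a}{a},\qquad R=6(\dot H+2H^2).
\end{equation}

\section{The Autonomous Dynamical System for a Given $f(R)$ Gravity}

The action is
\begin{equation}
\mathcal S=\int d^4x\sqrt{-g}\left(\frac{f(R)}{2}-\frac12\partial_\mu\phi\,\partial^\mu\phi-V\right),\qquad V=V_0e^{-\lambda\phi},\quad V_0,\lambda>0 .
\end{equation}
We define
\begin{equation}
F=f'(R),\qquad G=2f-RF,\qquad \Lambda=\frac{RF-f}{2},\qquad U=\frac{\Lambda}{F^2},
\end{equation}
and we assume the following throughout.
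\begin{itemize}
\item[(A1)] $f$ is smooth on $(R_-,\infty)$ with $-\infty\le R_-<0$. It satisfies $f(0)=0$, $f'(0)=1$ and $f''>0$, and $F$ maps this interval onto $(0,\infty)$.
\item[(A2)] $G$ has finitely many zeros, and $\liminf_{R\to\infty}|G|>0$.
\end{itemize}
Examples with $\alpha>0$ are the Starobinsky model $R+\alpha R^2$ \cite{Star80}, for which $G=R$, and the model $R+\alpha R^2+\beta R^3$ with $0<\beta\le\alpha^2/3$, for which $G=R-\beta R^3$.

By (A1) we may regard $R$, $G$, $\Lambda$ and $U$ as functions of $F$. They satisfy
\begin{equation}\label{ids}
\frac{d\Lambda}{dF}=\frac R2,\qquad \frac{dU}{dF}=\frac{G}{2F^3},\qquad 4\Lambda+G=RF .
\end{equation}
Hence $U>0$ for $F\ne1$, and $U\to\infty$ as $F\to0$. Also $G<0$ for $R<0$, while $G=R+O(R^2)$ is positive for small $R>0$.

Put $P=\dot F$, $y=\dot\phi$ and $\rho=y^2/2+V$. The cosmological equations are
\begin{equation}\label{frw}
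3FH^2+3HP=\Lambda+\rho,\qquad \dot P-HP+2F\dot H=-y^2,\qquad \dot y+3Hy=\lambda V .
\end{equation}
Since $\Lambda+\rho>0$, the Hubble rate never vanishes. We consider expanding solutions, for which
\begin{equation}\label{HK}
H=K-\frac{P}{2F},\qquad K=\left(\frac{P^2}{4F^2}+\frac{\Lambda+\rho}{3F}\right)^{1/2},\qquad 0<H<2K .
\end{equation}
The first of Eqs.~(\ref{frw}) and the last of Eqs.~(\ref{ids}) give
\begin{equation}\label{Hdot}
6F\dot H=12HP+G-4\rho .
\end{equation}
Eliminating $\dot H$, we obtain an autonomous system on $\mathcal P=\{(F,P,y,V):F>0,\ V>0\}$,
\begin{equation}\label{sys}
\dot F=P,\qquad \dot P=-3HP+\frac{4V-y^2-G}{3},\qquad \dot y=-3Hy+\lambda V,\qquad \dot V=-\lambda Vy ,
\end{equation}
with $H$ given by Eq.~(\ref{HK}). Conversely, differentiating the first of Eqs.~(\ref{frw}) along (\ref{sys}) gives $FK\,[6\dot H+12H^2-R(F)]=0$. Thus every solution of (\ref{sys}) solves the field equations. Below, ``almost every'' refers to the Lebesgue measure on initial data in $\mathcal P$.

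The Einstein frame energy density is
\begin{equation}\label{E}
E=\frac{3K^2}{F}=\frac{3P^2}{4F^3}+U+\frac{\rho}{F^2}.
\end{equation}
Direct differentiation gives
\begin{equation}\label{mono}
\dot E=-3K\left(\frac{3P^2}{2F^3}+\frac{y^2}{F^2}\right),\qquad \dot\rho=-3Hy^2,\qquad \frac{d(FK)}{dt}=\frac{3HP-y^2}{2}.
\end{equation}
In the coordinates $(F,P,\phi,y)$ we have $\partial_PH=-H/(2FK)$ and $\partial_yH=y/(6FK)$, so the flow has divergence $-6H+(3HP-y^2)/(2FK)$. By Eq.~(\ref{mono}), the Jacobian of the time $t$ map in these coordinates is
\begin{equation}\label{jac}
\mathcal J_t=\frac{(FKa^{-6})(t)}{(FKa^{-6})(0)} .
\end{equation}
This is a form of the conserved measure of Ref.~\cite{GHS}. We shall also use the ratio $s=y/\sqrt V$, which obeys
\begin{equation}\label{s}
\dot s=-3Hs+\lambda\sqrt V\left(1+\frac{s^2}{2}\right).
\end{equation}
While $\lambda^2V\le H^2$, the right side is positive at $s=0$ and negative at $s=1$, so the strip $0<s<1$ cannot be left.

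In terms of the variable $x_3=R/(6H^2)$ of Ref.~\cite{KO}, the effective equation of state and the acceleration are
\begin{equation}
w_{eff}=\frac{1-2x_3}{3},\qquad \frac{\ddot a}{aH^2}=x_3-1 .
\end{equation}
The fixed points of (\ref{sys}) lie on the boundary $V=0$ and have $P=y=G=0$. They are the Minkowski point $R=0$ and the de Sitter points, which correspond to the positive zeros $R_*$ of $G$ and have $H_*^2=R_*/12$. Each de Sitter point has $m=0$ and maps to the point $(x_1,x_3,x_5)=(0,2,0)$ of Ref.~\cite{KO}. Stability and basins are always understood with respect to data in $\mathcal P$.

\section{Study of the Phase Space and of the Exit from Inflation}

\subsection{The Possible Final States}

We first show that there are only three kinds of future evolution. Let $[0,T)$ be the maximal future interval of existence.

\begin{proposition}\label{final}
Every solution either converges to the Minkowski point, or converges to a de Sitter point, or has $R\to\infty$ as $t\to T$. In the first two cases $T=\infty$. If $G>0$ for large $R$, the third case does not occur. If $G<0$ for large $R$, it occurs, with $\dot H>0$ throughout, on an open set of data accumulating at the highest de Sitter point.
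\end{proposition}

\noindent\emph{Proof.} Both $E$ and $\rho$ are nonincreasing. Thus $y$ and $V$ are bounded, $F$ is bounded away from zero, and $|dF^{-1/2}/dt|\le\sqrt{E(0)/3}$. If $T<\infty$, then $F^{-1/2}$ has a limit. This limit is zero, since otherwise the solution would stay in a compact subset of $\mathcal P$.

Let $T=\infty$, and consider the set of finite limit points of the solution. On this set $E$ equals its limit $E_\infty$. If $E_\infty=0$, the set contains at most the Minkowski point. If $E_\infty>0$, the vector field is smooth near the set, which is therefore invariant. Then Eq.~(\ref{mono}) forces $P=y=0$ on it, and Eq.~(\ref{sys}) forces $V=G=0$. In both cases there are only finitely many limit points. On the other hand, each finite number between $\liminf F$ and $\limsup F$ is the coordinate of a limit point. Hence either $F\to\infty$ or the solution converges to a fixed point.

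Now let $G\ge G_0>0$ for large $R$, and suppose that $F\to\infty$. At late times
\begin{equation}\label{aP}
\frac{d(a^3P)}{dt}=\frac{a^3}{3}(4V-y^2-G)\le\frac43\rho(0)\,a^3 .
\end{equation}
Since $a$ increases, $P\le C(1+t)$, where $C$ denotes various positive constants. It follows that $F\le C(1+t)^2$, that $T=\infty$, and that $H<2K\le C(1+t)$.

Next, $d(a^3y)/dt=\lambda a^3V>0$. If $y$ were never positive, $V$ would be nondecreasing and $a^3y$ would tend to $+\infty$, which is absurd. So $y>0$ eventually, and $V$ decreases to a limit $V_\infty$. At late times
\[
\frac{\dot y}{1+t}\ge\frac{\lambda V_\infty}{1+t}-Cy .
\]
The left side has a bounded integral, because $y$ is bounded. Thus $V_\infty>0$ would imply $\phi\to\infty$, a contradiction. Therefore $V\to0$, and Eq.~(\ref{aP}) gives $d(a^3P)/dt\le-a^3G_0/6$ at late times. Then $P$ is eventually negative, which contradicts $F\to\infty$.

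Finally, let $G<0$ above its largest zero $R_*>0$. Consider the open set
\begin{equation}\label{run}
F>F_*,\qquad P>0,\qquad \dot H>0,\qquad 0<s<1,\qquad \lambda^2V<H^2 .
\end{equation}
It accumulates at the de Sitter point. Indeed, by Eq.~(\ref{Hdot}) we may take $F$ close to $F_*$, $P=|G|/H_*$, $s=1/2$ and $V$ sufficiently small. Inside this set $F$ increases, $a^3P$ increases by Eq.~(\ref{aP}), $d(a^4\dot H)/dt=a^4\dot R/6>0$, and $V/H^2$ decreases. Together with Eq.~(\ref{s}), this shows that all of the inequalities (\ref{run}) persist. There is no fixed point above $F_*$, so $R\to\infty$. \hfill$\square$

\subsection{The de Sitter Fixed Points}

The de Sitter points are never hyperbolic, because the last of Eqs.~(\ref{sys}) has no linear part. We label each of them by the signs of $G$ just below and just above $R_*$. For instance, $G'(R_*)>0$ gives the type $(-,+)$, and this is the familiar vacuum stability condition \cite{Faraoni}. The signs also decide the degenerate cases.

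\begin{proposition}\label{dS}
A de Sitter point is asymptotically stable if it has type $(-,+)$, and it is unstable otherwise. Among the unstable points:
\begin{itemize}
\item[(a)] a point of type $(+,+)$ attracts a nonempty open set of solutions;
\item[(b)] a point of type $(-,-)$ attracts no solution;
\item[(c)] a point with $G'(R_*)<0$ attracts a nonempty set of measure zero.
\end{itemize}
Every solution converging to a de Sitter point satisfies, with $N=\ln a$,
\begin{equation}\label{rate}
V\sim\frac{R_*}{4\lambda^2N},\qquad\text{and, if } G'(R_*)\neq0,\qquad R-R_*\sim\frac{R_*}{\lambda^2G'(R_*)\,N}.
\end{equation}
\end{proposition}

\noindent\emph{Proof.} For the type $(-,+)$, Eqs.~(\ref{ids}) and (\ref{E}) show that $E$ has a strict local minimum in the region $V\ge0$. This gives stability, and Proposition \ref{final} gives convergence. For the other types there are data arbitrarily near the point with $E<U(F_*)$. These must have a different final state, so the point is unstable.

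Suppose that a solution converges to the point. The ratio $\zeta=y/V$ obeys $\dot\zeta=\lambda-(3H-\lambda y)\zeta$, so $\zeta\to\lambda/(3H_*)$. Since $d(1/V)/dt=\lambda\zeta$ and $N\sim H_*t$, the first relation in (\ref{rate}) follows, and $y=O(V)=O(1/t)$.

Let $d=F-F_*$, and let $G_F$ be the value of $dG/dF$ at $F_*$. If $G_F\ne0$, the vector $v=(d-4V/G_F,\,P)$ satisfies $\dot v=(\mathsf A+o(1))v+O(t^{-2})$. The eigenvalues of the constant matrix $\mathsf A$ solve
\begin{equation}\label{char}
\nu^2+3H_*\nu+G_F/3=0 ,
\end{equation}
so they lie off the imaginary axis. Exponential dichotomies persist under small perturbations \cite{Coppel}. Hence the bounded solution $v$ is the sum of an exponentially decaying term and the integral of the source against an exponentially decaying Green function. Thus $v=O(t^{-2})$, which gives the second relation in (\ref{rate}).

(a) Here $G=o(d)$. For small $\eta>0$, consider the nonempty open set
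\[
0<d<\eta,\qquad E<U(F_*+\eta),\qquad 0<s<1,\qquad B:=P+H_*d>0 .
\]
On it $U\ge U(F_*)$, so $P$ and $\rho$ tend uniformly to zero with $\eta$. We may therefore assume that $3H\ge2H_*$, $\lambda^2V\le H^2$ and $G\le3H_*^2d$. Then
\[
\dot B+(3H-H_*)B=(3H-H_*)H_*d-\frac G3+\frac{4V-y^2}{3}>0 .
\]
So $B$ stays positive, and so does $d$, since $\dot d>-H_*d$. The decrease of $E$ keeps $d<\eta$, and Eq.~(\ref{s}) keeps $0<s<1$. The set is future invariant, and Proposition \ref{final} gives convergence.

(b) On a convergent solution we would eventually have $G\le0$ and $y^2\le V$, and hence
\[
\frac{d}{dt}\left[a^3\left(P-\frac y\lambda\right)\right]=\frac{a^3}{3}(V-y^2-G)\ge0 .
\]
Then $P\ge y/\lambda-Ca^{-3}$. As $a$ grows exponentially, $F\ge\phi/\lambda-C\to\infty$, a contradiction.

(c) The eigenvalues of (\ref{sys}) are $0$, $-3H_*$ and the roots of (\ref{char}), exactly one of which is positive. By the center-stable manifold theorem \cite{Shub}, all future orbits that remain in a small neighborhood lie on one $C^1$ hypersurface. The basin is contained in countably many preimages of this hypersurface, so it has measure zero. The center manifold is parametrized by $V$, with $\dot V=-\lambda^2V^2/(3H_*)+O(V^3)$, so the basin is not empty. \hfill$\square$

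Part (b) is an effect of the scalar field. For $V=y=0$, the mirror image of the argument for (a) shows that a point of type $(-,-)$ attracts an open set of vacuum solutions. An arbitrarily small potential removes this attractor.

\subsection{The Low Curvature Attractor and the Scalaron Oscillations}

The Minkowski point is a strict minimum of $E$, so its basin is open and nonempty. Convergence to it does not by itself end inflation, since the expansion may follow an accelerating power law.

\begin{proposition}\label{mink}
In the basin of the Minkowski point the following statements hold.
\begin{itemize}
\item[(a)] Every solution has $tK\to p$ and $a=t^{p+o(1)}$. Here either $p=\max(2/\lambda^2,1/3)$, or $\lambda^2>3$ and $p=2/3$.
\item[(b)] If $\lambda^2<3$, then $tH\to p$ and $a/t^p$ has a finite positive limit. If $\lambda^2<3/2$, then also $w_{eff}\to-1+\lambda^2/3$.
\item[(c)] If $\lambda^2=3/2$, a nonempty open set of solutions has $\ddot a>0$ for all $t\ge0$.
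\item[(d)] If $\lambda^2>3/2$, then for almost every solution $p=\max(2/\lambda^2,2/3)$, $\limsup w_{eff}=+\infty$ and $\liminf w_{eff}=-\infty$.
\end{itemize}
\end{proposition}

\noindent\emph{Proof of (a).} Put $h=K/\sqrt F=\sqrt{E/3}$, $\delta=F-1$ and $M^2=1/(3f''(0))$. Near the Minkowski point, for some constant $b$,
\begin{equation}\label{taylor}
R=3M^2\delta+O(\delta^2),\qquad \frac G3=M^2\delta+b\delta^2+O(\delta^3),\qquad W:=\mathrm{sgn}(\delta)\sqrt{U/3}=\frac{M\delta}{2}+O(\delta^2),
\end{equation}
and $W$ is smooth. By Eq.~(\ref{E}), the quantities $\delta$, $P$, $y$ and $\sqrt V$ are $O(h)$. Estimates written in terms of $h$ are uniform near the fixed point. We introduce
\begin{equation}
X=\frac{P}{2FK},\qquad Y=\frac Wh,\qquad x=\frac{y}{\sqrt{6F}\,K},\qquad z=\frac{\sqrt V}{\sqrt{3F}\,K},
\end{equation}
so that $X^2+Y^2+x^2+z^2=1$. In the rest of this subsection a prime denotes $d/d\sigma$, where $\sigma=\ln(a\sqrt F)$ and $\dot\sigma=K$. With $\ell=\lambda/\sqrt6$, $\epsilon=3(X^2+x^2)$ and $\omega=2F\,dW/dF=M+O(h)$, the system (\ref{sys}) becomes
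\begin{align}\label{norm}
X'&=-\frac{\omega Y}{h}+(\epsilon-3)X+2z^2-x^2, & Y'&=\frac{\omega X}{h}+\epsilon Y, \qquad h'=-\epsilon h,\notag\\
x'&=(\epsilon-3+X)x+3\ell\sqrt F z^2, & z'&=(\epsilon-2X-3\ell\sqrt F x)z .
\end{align}
Since $h\to0$ and $\epsilon\le3$, we have $\sigma\to\infty$.

For any polynomials $A_1$, $A_2$ in $(x,z)$, Eqs.~(\ref{norm}) give
\begin{equation}\label{avg}
A_1X+A_2(X^2-Y^2)=\left[\frac hM(A_1Y+A_2XY)\right]'+O(h).
\end{equation}
Write $X^2=\Omega/2+(X^2-Y^2)/2$, where $\Omega=1-x^2-z^2$. By Eq.~(\ref{avg}), we can correct each of $x$, $z$, $\ln z$ and $\ln h$ by a term $O(h)$ so that, up to errors $O(h)$,
\begin{equation}\label{planar}
x'=(\bar\epsilon-3)x+3\ell z^2,\qquad z'=(\bar\epsilon-3\ell x)z,\qquad \bar\epsilon=\frac32(1+x^2-z^2),
\end{equation}
and also $(\ln z)'=\bar\epsilon-3\ell x$ and $(\ln h)'=-\bar\epsilon$. The planar system (\ref{planar}) is that of an exponential potential with dust \cite{CLW}. It has finitely many fixed points. Those in the half disk $z\ge0$, $\Omega\ge0$ are
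\[
(0,0),\qquad(\pm1,0),\qquad\left(\ell,\sqrt{1-\ell^2}\right)\ \text{ for }\ell<1,\qquad\left(\tfrac1{2\ell},\tfrac1{2\ell}\right)\ \text{ for }\ell^2>\tfrac12 .
\]

We use a theorem of Thieme \cite{Thieme} on bounded solutions of an asymptotically autonomous planar system whose limit system has finitely many fixed points. The limit set of such a solution is a single fixed point, or contains a periodic orbit, or contains a cyclic chain of fixed points and connecting orbits of the limit system.

To exclude the last two options we use a monotone function of the kind given in Ref.~\cite{ALU}. Take $(k,c)=(\ell,0)$ if $\ell^2\le1/2$. Otherwise take $k=1/(2\ell)$ and $c=(2\ell^2-1)/(4\ell^2-1)$. Along (\ref{planar}) we have $\Omega'=(2\bar\epsilon-3)\Omega$, and
\begin{equation}
L=\frac{z^{1-2c}\,\Omega^c}{1-kx},\qquad L'=\frac{3(1-c)(x-k)^2+\frac32(1-2k\ell)\Omega}{1-kx}\,L\ge0 .
\end{equation}
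The function $L$ is continuous on the half disk, so it is constant on any periodic orbit or cyclic chain. If this constant is positive, then $x\equiv k$, the equation $x'=0$ fixes $z$, and the orbit is a fixed point. If it is zero, the orbits lie on the boundary. There $x'=-\frac32x(1-x^2)$ on $z=0$, and $x'=3(1-x^2)(\ell-x)$ on $\Omega=0$, and these flows form no cycle. Hence $(x,z)$ converges to a fixed point.

Since $0<z\le1$, the equation for $\ln z$ requires $\bar\epsilon\le3\ell x$ at the limit. This excludes $(0,0)$ and $(-1,0)$, and it allows $(1,0)$ only for $\ell\ge1$. So $\bar\epsilon\to1/p$, with $p$ as stated. The corrected variable $\hat h=h(1+O(h))$ obeys $d(1/\hat h)/dt\to1/p$. Thus $th\to p$ and $\sigma=(p+o(1))\ln t$, which proves (a).

\medskip
\noindent\emph{The oscillation amplitude.} The remaining parts need finer information, because an oscillation of $F$ of size $h^2$ already changes $w_{eff}$ at order one. We split $\delta$ into an induced part and an oscillating part. At the linear WKB level this splitting is standard \cite{Star07,Tsujikawa}; here we need it with nonlinear error bounds.

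Give $K$ and $y$ weight one and $V$ weight two, and let
\[
\mathcal D=-\frac{y^2}{2}\partial_K+(\lambda V-3Ky)\partial_y-\lambda Vy\,\partial_V .
\]
Define polynomials of weights $2$, $3$ and $4$ by
\begin{equation}
\delta_2=\frac{4V-y^2}{3M^2},\qquad P_3=\mathcal D\delta_2=\frac{2y(Ky-\lambda V)}{M^2},\qquad \delta_4=-\frac{\mathcal DP_3+3KP_3+b\delta_2^2}{M^2},
\end{equation}
and set
\begin{equation}
\Delta=\delta-\delta_2-\delta_4,\qquad \Pi=P-P_3,\qquad r=\sqrt{\Pi^2+M^2\Delta^2}=O(h).
\end{equation}
By Eqs.~(\ref{HK}), (\ref{sys}) and (\ref{mono}), we have $\dot K=-y^2/2+O(h|P|+h^2|\delta|)$ and $\dot y=\lambda V-3Ky+O(h|P|)$. Also $\delta=O(r+h^2)$ and $P=O(r+h^3)$. So any polynomial $Q$ of weight $n$ satisfies $\dot Q=\mathcal DQ+O(h^nr+h^{n+3})$. Using $-3HP=-3KP+3P^2/(2F)$ and Eq.~(\ref{taylor}), we find
\begin{equation}\label{osc}
\dot\Delta=\Pi+O(h^2r+h^5),\qquad \dot\Pi=-M^2\Delta-3K\Pi+\frac32\Pi^2-b\Delta^2+O(h^2r+h^5).
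\end{equation}
Up to errors $O(h^2r^2+h^5r)$, it follows that
\begin{align*}
\frac{d(r^2)}{dt}&=-6K\Pi^2+3\Pi^3-2b\Delta^2\Pi, & \frac{d(K\Delta\Pi)}{dt}&=K(\Pi^2-M^2\Delta^2),\\
\frac{d(\Delta\Pi^2)}{dt}&=\Pi^3-2M^2\Delta^2\Pi, & \frac{d(\Delta^3)}{dt}&=3\Delta^2\Pi .
\end{align*}
The oscillating terms therefore cancel in the derivative of
\[
\mathcal E=r^2+3K\Delta\Pi-3\Delta\Pi^2+\frac23(b-3M^2)\Delta^3=r^2(1+O(h)),
\]
which obeys $\dot{\mathcal E}=-3K\mathcal E+O(h^2r^2+h^5r)$. Thus the locally Lipschitz function $I=e^{3\sigma/2}\sqrt{\mathcal E}$ satisfies, for almost all $t$,
\begin{equation}\label{I}
\dot I=O\!\left(h^2I+e^{3\sigma/2}h^5\right).
\end{equation}
By part (a), $h^2$ is integrable and $e^{3\sigma/2}h^5=t^{3p/2-5+o(1)}$. Gronwall's inequality gives
\begin{equation}\label{rbound}
r\le t^{-\min(3p/2,\,4)+o(1)} .
\end{equation}
If $p<8/3$, then $I$ has a finite limit $I_\infty$. Applying Gronwall's inequality from $t=\infty$ when this limit vanishes, we obtain
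\begin{equation}\label{alt}
r\sim I_\infty a^{-3/2}\quad\text{if } I_\infty>0,\qquad\quad r\le t^{-4+o(1)}\quad\text{if } I_\infty=0 .
\end{equation}
Finally, $H=K(1-X)$ with $|X|<1$, so Eq.~(\ref{taylor}) yields
\begin{equation}\label{x3}
x_3=\frac{1+O(h)}{(1-X)^2}\left[2z^2-x^2+\frac{M^2\Delta}{2h^2}+O(h)\right].
\end{equation}

\medskip
\noindent\emph{Proof of (b).} We have $X,Y=O(r/h+h)$, so Eq.~(\ref{norm}) gives
\begin{equation}\label{xeq}
x'=-3(1-x^2)(x-\ell)+O(r/h+h).
\end{equation}
For $\lambda^2<3$ we have $x\to\ell<1$ and $p=2/\lambda^2>2/3$. By Eq.~(\ref{rbound}), the error in (\ref{xeq}) decays exponentially in $\sigma$. So do $x-\ell$ and $\epsilon-1/p$. Hence $he^{\sigma/p}$ has a finite positive limit, and integrating $\dot\sigma=K$ gives $a\sim Ct^p$. Also $X\to0$, so $tH\to p$. For $\lambda^2<3/2$, Eq.~(\ref{rbound}) gives $r=o(h^2)$, and Eq.~(\ref{x3}) gives $x_3\to2-\lambda^2/2$.

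\medskip
\noindent\emph{Proof of (c).} Now $\ell=1/2$. Put $J=M\sqrt{\mathcal E}/h^2$ and $\theta=(x-1/2)/\sqrt h$. Consider the data near the Minkowski point with $h<h_0$, $|\theta|<1$ and $J<1/8$. This set is open. It contains the points with $y=\sqrt{2V/3}$, $\delta=\delta_2$, $P=0$ and $V$ small.

As long as $|\theta|\le1$ and $J\le1/4$, we have $\epsilon=3/4+O(\sqrt h)$, and Eqs.~(\ref{xeq}) and (\ref{I}) give
\[
\theta'=-\frac{15}{8}\theta+O(\sqrt h),\qquad J'=\left(2\epsilon-\frac32\right)J+O(h)=O(\sqrt h),\qquad \int\sqrt h\,d\sigma=O(\sqrt{h_0}).
\]
For small $h_0$ both bounds therefore hold forever. Then Eq.~(\ref{x3}) gives $x_3\ge5/4-1/8-O(\sqrt{h_0})>1$.

\medskip
\noindent\emph{Proof of (d).} Here $p<4/3$. Suppose first that $I_\infty>0$. Then $r/h^2\to\infty$ by Eq.~(\ref{alt}). By Eq.~(\ref{osc}), the vector $(\Pi,M\Delta)$ rotates with angular velocity $M+o(1)$. So $M\Delta$ takes both values $\pm r$ in every turn, and Eq.~(\ref{x3}) shows that $x_3$ is unbounded above and below. Moreover $r=O(h)$ forces $p\ge2/3$, which selects $p=\max(2/\lambda^2,2/3)$.

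It remains to show that the data with $I_\infty=0$ have measure zero. Fix one of the at most two values of $p$, and fix $0<\eta<(8-6p)/5$. Let $\tilde P_3$ be $P_3$ with $K$ replaced by $\sqrt{\rho/3}$. Both $\delta_2$ and $\tilde P_3$ depend only on $(\phi,y)$. Hence the set
\[
\mathcal B_t=\left\{|\phi|\le t^\eta,\quad |y|\le t^{-1+\eta},\quad |\delta-\delta_2|\le t^{-4+\eta},\quad |P-\tilde P_3|\le t^{-4+\eta}\right\}
\]
has volume at most $16\,t^{-9+4\eta}$ in the coordinates $(F,P,\phi,y)$.

On a solution with $I_\infty=0$ we have $y=O(1/t)$, $\phi=O(\ln t)$ and $K-\sqrt{\rho/3}=O(|\delta|+|P|)=O(t^{-2})$. So $P_3-\tilde P_3$ and $\delta_4$ are $O(t^{-4})$. By Eq.~(\ref{alt}), the solution lies in $\mathcal B_t$ for all large $t$. By Eq.~(\ref{jac}), it also has $\mathcal J_t\ge t^{-1-6p-\eta}$ for all large $t$.

Let $\mathcal N_n$ be the Borel set of data for which both properties hold for all $t\ge n$. The time $t$ map is injective and sends $\mathcal N_n$ into $\mathcal B_t$, so
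\[
\mathrm{vol}\,\mathcal N_n\le16\,t^{\,6p-8+5\eta}\longrightarrow0\qquad(t\to\infty).
\]
The data with $I_\infty=0$ thus lie in a countable union of null sets. \hfill$\square$

\subsection{The Exit Criterion}

We say that a solution \emph{exits from inflation} if $T=\infty$ and $\dot a\to0$, so that the comoving Hubble radius $1/(aH)$ diverges. This definition is insensitive to the rapid oscillations of $\ddot a$. We say that a solution \emph{accelerates forever} if $\ddot a>0$ on some final interval $(t_1,T)$.

\begin{theorem}\label{main}
Let $f$ satisfy (A1) and (A2), and let $\lambda>0$.
\begin{itemize}
\item[(i)] Every expanding solution exits from inflation if and only if $2f-Rf'$ has no positive zero and $\lambda^2>2$. Otherwise a nonempty open set of solutions fails to exit.
\item[(ii)] The solutions that accelerate forever have measure zero if and only if $2f-Rf'$ has no positive zero and $\lambda^2>3/2$. Otherwise they contain a nonempty open set.
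\item[(iii)] If de Sitter points exist, the lowest one, $R_*$, is unstable. For $\lambda^2>2$, all solutions with data in $\mathcal O=\{F<F_*,\ E<U(F_*)\}$ exit from inflation. Given any neighborhood of this point and any $N_0$, a nonempty open subset of them first spends at least $N_0$ $e$-foldings in that neighborhood.
\end{itemize}
\end{theorem}

\noindent\emph{Proof.} Suppose that $G$ has a positive zero, and take the largest one. If $G>0$ above it, Proposition \ref{dS} gives an open set of solutions converging to it, and on these $\ddot a/a\to H_*^2>0$. If $G<0$ above it, Proposition \ref{final} gives an open set of solutions with $\dot H>0$. In both cases the solutions accelerate forever, and so they do not exit.

Suppose that $G$ has no positive zero. Then $G>0$ for $R>0$, and all solutions converge to the Minkowski point by Proposition \ref{final}. We apply Proposition \ref{mink}. For $\lambda^2>2$, part (a) gives $p<1$ and $\dot a<2aK\to0$. For $\lambda^2\le2$, part (b) gives $\dot a\sim Ct^{p-1}$ with $p\ge1$. This proves (i), and parts (b), (c) and (d) prove (ii).

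For (iii), note that $G>0$ on $(0,R_*)$. So the point is unstable by Proposition \ref{dS}, and $\mathcal O$ accumulates at it, since $U$ increases on $(1,F_*)$. A solution starting in $\mathcal O$ cannot reach $F=F_*$, because $U\le E<U(F_*)$. It therefore converges to the Minkowski point, and it exits when $\lambda^2>2$. The last claim follows from continuous dependence on the data near the fixed point, where $H_*>0$. \hfill$\square$

Let us illustrate the result. In the Starobinsky model every solution tends to the Minkowski point. For $\lambda^2<3/2$ all solutions end in power law inflation, and for $\lambda^2>2$ all of them exit. For $3/2<\lambda^2<2$ the expansion $a\sim Ct^{2/\lambda^2}$ is accelerated on average, but almost every solution decelerates during part of each late scalaron oscillation. The reason is that the oscillating part of $R$ decays as $a^{-3/2}$, which is slower than $H^2$ when $p<4/3$. This threshold does not depend on the scalaron mass $M$.

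The model $R+\alpha R^2+\beta R^3$ has a single de Sitter point, $R_*=\beta^{-1/2}$, and it is unstable. For $\lambda^2>2$, every neighborhood of it contains an open set of solutions that exit and an open set with $w_{eff}<-1$ for all future times. So instability alone does not imply an exit. The same caution applies to the closure $m=0$, in which $\dot H$ is constant. The value $x_3(0)=2.05$ used in Ref.~\cite{KO} makes this constant positive, so $w_{eff}<-1$ at all later times, whatever the other variables do.

\section{Conclusions}

We have found the possible final states of $f(R)-\phi$ gravity with an exponential potential, for all expanding initial data and all $f$ obeying (A1) and (A2). The stability of each de Sitter point is decided by the signs of $2f-Rf'$ on its two sides. For $\lambda^2>2$, the lowest de Sitter point provides an exit for an open set of data. The duration of the preceding inflationary era depends on the data and can be arbitrarily long. An exit for all data requires exactly that there be no de Sitter point and that $\lambda^2>2$. The weaker requirement that almost no solution accelerates forever has the sharp threshold $\lambda^2=3/2$.

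The results concern classical flat FRW solutions without additional fluids, and they do not include the decay of the scalaron into particles. We have also not determined the measure of the basin of a degenerate de Sitter point of type $(+,-)$, which Theorem \ref{main} does not require.

\end{document}
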